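\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Nik}{\mathcal{N}_\Omega(s,r,L)}
\newcommand{\Risk}{R_n^{(p,q)}}
\newcommand{\pen}{\operatorname{pen}}

\begin{document}

\title{Adaptive Density Estimation on Arbitrary Bounded Domains\\ by Model Selection in $\LL_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
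\maketitle

\begin{abstract}
We prove a model selection theorem for density estimation that holds on any finite measure space and in all $\LL_p$-norms, $1\le p<\infty$, at once. It controls the distribution function of the pointwise error, and it allows a different approximation of the density at each level of accuracy. We apply it to densities on a known measurable set $\Omega\subseteq[0,1]^d$, with no assumption on the boundary, over the whole scale of anisotropic and inhomogeneous Nikol'skii classes, with no upper bound on the smoothness. Outside critical values of the parameters there are three regimes. In two of them the minimax rate is the same on every domain, and a single estimator without tuning parameter attains it with no logarithmic loss. In the third, this estimator attains $n^{-1/p}$, which is the exact rate on the worst domain.

\medskip
{\footnotesize
\noindent\textbf{Keywords.} Multivariate density estimation, Irregular domain, Model selection, Oracle inequality, Adaptive estimation, Anisotropic Nikol'skii classes.

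\smallskip
\noindent\textbf{AMS Subject Classification.} 62G05, 62G07, 62G20.\par}
\end{abstract}

\section{Introduction}

Let $\Omega$ be a known Borel subset of $\Delta_d=[0,1]^d$ with Lebesgue measure $|\Omega|>0$, and let $X_1,\dots,X_n$, $n\geq2$, be independent with common density $f$ on $\Omega$. The set $\Omega$ may have cusps, infinitely many components, a fractal boundary or no interior point. For $p,q\in[1,\infty)$ the risk of an estimator $\tilde f$ is
\[
\Risk(\tilde f,f)=\big(\E_f\|\tilde f-f\|_p^q\big)^{1/q},
\qquad \|g\|_p^p=\int_\Omega|g|^p .
\]
We ask when the shape of $\Omega$ changes the minimax rate, and whether one estimator can adapt to the smoothness of $f$ on every domain.

Many corrections of kernel estimators near a boundary are available \citep{Sch85,Chen99,MS99,BGK10}. On the cube, \citet{BEK18} combined boundary kernels with the selection method of \citet{GL11}. They obtained the rate $n^{-\bar s/(2\bar s+1)}$ over Sobolev--Slobodetskii classes whose norm index equals $p$, where $1/\bar s=\sum_i1/s_i$. Their smoothness is unrestricted in the isotropic case, but is bounded by the order of the kernel in the anisotropic case. Less regular domains were studied by \citet{BKO25} and \citet{BK26}. These two papers concern the value of $f$ at one point and isotropic H\"older-type classes, and their minimax results rest on conditions on the geometry near that point.

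The standard scale for anisotropic and inhomogeneous smoothness is that of Nikol'skii, in which the smoothness $s_i$ in direction $i$ is measured in $\LL_{r_i}$ \citep{KLP01}. For densities on $\R^d$, \citet{GL14} found the exponents of the minimax rates, with an estimator that is adaptive up to logarithmic factors when the smoothness is bounded. \citet{Lep15} removed the logarithm from the classical rate in Gaussian white noise, and \citet{Aka12} did so for densities on the cube when $p=2$ and the $r_i$ are equal. These methods rely on convolutions or on partitions into full rectangles.

Model selection does not need such a structure. It turns approximation by a family of controlled complexity into a risk bound on an arbitrary sample space \citep{LeCam73,Bir83,BC91,BBM99,YB99,Bir06,BBS17}. Its natural losses, however, are the Hellinger distance and the $\LL_1$- and $\LL_2$-norms \citep{DL01,Bir14}. Tests suited to other $\LL_p$-norms were used by \citet{Gol09} and \citet{Bar21}, but we know of no general theorem that derives the classical rate from an entropy bound when $p>2$.

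Our first result fills this gap. Given a countable family of functions $g$ with weights $\Lambda(g)$, Theorem~\ref{th:oracle} provides one estimator such that, for all $p$ and all bounded $f$,
\begin{equation}\label{eq:intro}
\E_f\|\hat f-f\|_p^p\le C\sum_{\theta=1,\frac12,\frac14,\dots}\theta^p\,
\min\left\{1,\ \inf_g\left(\frac1\theta\int(|f-g|-\theta)_++\frac{\Lambda(g)}{n\theta^2}\right)\right\}.
\end{equation}
The infimum, which runs over the $g$ with the same bound as $f$, lies \emph{inside} the sum. Large errors are thus charged to simple approximations, and complex approximations answer only for small errors. A first consequence is that a sup-norm entropy of order $\theta^{-\gamma}$ gives the rate $n^{-1/(2+\gamma)}$ in $\LL_p$ for every $p<2+\gamma$, and that this range cannot be enlarged (Theorem~\ref{th:entropy}).

Our second result, Theorem~\ref{th:adaptive}, answers the questions above. Put
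\begin{equation}\label{eq:param}
\frac1{\bar s}=\sum_{i=1}^d\frac1{s_i},\qquad
\frac1\omega=\sum_{i=1}^d\frac1{s_ir_i},\qquad
p^*=\min(\omega,1)\Big(2+\frac1{\bar s}\Big).
\end{equation}
On every domain, and simultaneously for all $s\in(0,\infty)^d$, $r\in[1,\infty]^d$ and $p$, the estimator attains
\begin{equation}\label{eq:rate}
\phi_n=\begin{cases}
n^{-\bar s/(2\bar s+1)}&\text{if }p<p^*,\\
(\log n/n)^{\omega/p}&\text{if }p>p^*\text{ and }\omega<1,\\
n^{-1/p}&\text{if }p>p^*\text{ and }\omega>1.
\end{cases}
\end{equation}
In the first two cases $\phi_n$ is the minimax rate on \emph{every} domain. In the third it is the minimax rate on the worst domain. Thus the geometry of the domain never costs more than $n^{-1/p}$. In the critical cases not listed in~\eqref{eq:rate}, our bounds match up to logarithms.

Section~\ref{sec:domain} defines the classes and gives the lower bounds. The estimator is built in Section~\ref{sec:procedure}. Section~\ref{sec:results} states the three theorems, and Section~\ref{sec:proofs} contains all the proofs.

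\section{On the influence of the domain}\label{sec:domain}

\subsection{Functional classes}

As is usual on irregular sets, smoothness on $\Omega$ is defined by restriction. Let $(e_i)$ be the canonical basis of $\R^d$, let $\delta_{t,i}F(x)=F(x+te_i)-F(x)$, and let $\|\cdot\|_{r,\Delta}$ be the norm of $\LL_r(\Delta_d)$. The norm of the iterated difference $\delta_{t,i}^\ell F$ is taken over the points $x$ such that $x$ and $x+\ell te_i$ lie in $\Delta_d$.

\begin{definition}
Let $s\in(0,\infty)^d$, $r\in[1,\infty]^d$ and $L>0$, and let $\ell$ be the smallest integer larger than $\max_is_i$. The class $\Nik$ consists of the probability densities on $\Omega$ that are bounded by $L$ and are the restriction of a function $F:\Delta_d\to\R$ with
\[
\|F\|_{r_i,\Delta}\le L,\qquad \|\delta_{t,i}^\ell F\|_{r_i,\Delta}\le Lt^{s_i},
\qquad t>0,\quad i=1,\dots,d.
\]
\end{definition}

Up to the value of $L$, these classes contain the anisotropic H\"older balls ($r_i=\infty$) and the bounded densities in the Sobolev--Slobodetskii balls of \citet{BEK18} ($r_i=p$). We use the notation~\eqref{eq:param}, with $\omega=\infty$ if all the $r_i$ are infinite. The minimax risk is
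\[
R_n^*(\Omega)=\inf_{\tilde f}\sup_{f\in\Nik}\Risk(\tilde f,f).
\]

\subsection{What the geometry can and cannot change}

The first proposition gives two lower bounds that no domain escapes. The condition $L|\Omega|>1$ says that the uniform density lies strictly inside the class.

\begin{proposition}\label{pr:every}
Assume that $L|\Omega|>1$. There is $c>0$ such that, for $n$ large enough, $R_n^*(\Omega)\ge c\,n^{-\bar s/(2\bar s+1)}$ and, if $\omega<1$, $R_n^*(\Omega)\ge c\,(\log n/n)^{\omega/p}$.
\end{proposition}

An irregular domain creates one more obstacle. A part of $\Omega$ that has volume $1/n$ and is far from the rest carries almost no data, however smooth $f$ is.

\begin{proposition}\label{pr:worst}
\begin{enumerate}
\item[(i)] If $L>2$, there is $c>0$ such that $\sup_{|\Omega|\ge1/2}R_n^*(\Omega)\ge c\,n^{-1/p}$ for all $n\ge4$.
\item[(ii)] Let $d\ge2$, let $\Omega=\{x\in\Delta_d:x_2\le e^{-1/x_1}\}$ and assume that $L|\Omega|>1$. There is $c>0$ such that $R_n^*(\Omega)\ge c\,n^{-1/p}(\log n)^{-2\ell}$ for $n$ large enough.
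\end{enumerate}
\end{proposition}

When $p>2+1/\bar s$, both bounds exceed $n^{-\bar s/(2\bar s+1)}$ by a power of $n$. The rate obtained by \citet{BEK18} on the cube then fails on a fixed connected domain, for every estimator. We shall see that there is no further obstacle.

\subsection{Approximation at a given level}

Let $\mu$ be a measure on $\Omega$, which in our main application is the Lebesgue measure. For $\theta>0$ and a function $u$, define
\[
\cE_\theta(u)=\frac1\theta\int(|u|-\theta)_+\,d\mu .
\]
This quantity ignores the values of $u$ below $\theta$, and it satisfies
\begin{equation}\label{eq:markov}
\mu\{|u|>2\theta\}\le\cE_\theta(u).
\end{equation}
It will play the role of the bias. Since it is an integral of the error, it can only decrease when the cube is replaced by a subset. This is why the boundary will not appear in the upper bounds.

\section{Statistical procedures}\label{sec:procedure}

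The procedure is defined on any measure space $(\Omega,\mu)$ with $\mu(\Omega)\le1$. Densities and norms are then taken with respect to $\mu$. We write $P_n$ for the empirical measure.

\subsection{Families of candidates}

A \emph{dictionary} is a countable set $\cG$ of bounded nonnegative measurable functions, containing $0$, together with weights $\Lambda(g)\ge1$ such that
\[
\sum_{g\in\cG}e^{-\Lambda(g)}\le1 .
\]
For $\theta\in(0,1]$ and a density $f$ bounded by $M$, we define
\begin{equation}\label{eq:complexity}
\cC_\theta(f)=\min\left\{\cE_\theta(f-g)+\frac{\Lambda(g)}{n\theta^2}\ :\ g\in\cG,\ \|g\|_\infty\le M\right\}.
\end{equation}
The minimum is attained because only finitely many weights lie below a given value. The bound $M$ is not used by the procedure.

\subsection{A dictionary for anisotropic smoothness}\label{sec:dictionary}

Fix an integer $\ell\geq1$. For a rectangle $Q$, let $\varphi_{Q,\beta}$, $\beta\in\{0,\dots,\ell-1\}^d$, be the tensor products of Legendre polynomials on $Q$, with sup-norm one and extended by zero. A word $(i_1,\dots,i_J)\in\{1,\dots,d\}^J$, $J\ge0$, defines partitions of the cube: $\cQ_0=\{\Delta_d\}$, and $\cQ_j$ is obtained by halving every rectangle of $\cQ_{j-1}$ in direction $i_j$. Put $N_j=\ell^d2^j$.

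Given integers $H,b_0,\dots,b_J\ge1$ and vectors $z_j\in\mathbb Z^{N_j}$, consider
\begin{equation}\label{eq:candidate}
g_0=\sum_{j=0}^J\frac1{b_j}\sum_{Q\in\cQ_j}\sum_\beta z_{j,Q,\beta}\,\varphi_{Q,\beta},
\qquad g=\min\{\max(g_0,0),H\}.
\end{equation}
The dictionary $\cG^{\rm ani}$ consists of the restrictions to $\Omega$ of all such $g$, as $\ell$, $H$, the word, the $b_j$ and the $z_j$ vary. The weight of $g$ is the smallest value, over its descriptions, of
\[
\ell+H+(J+1)\log(2d)+2\sum_{j=0}^J\log\left[(1+b_j)(2+|z_j|_1)\binom{N_j+|z_j|_1}{N_j}\right].
\]
The number of $z\in\mathbb Z^N$ with $|z|_1=K$ is at most $2^{\min(K,N)}\binom{N+K}N\le\binom{N+K}N^2$. Summing successively over the $z_j$, the $b_j$, the word, $H$ and $\ell$ gives $\sum_ge^{-\Lambda(g)}\le1$. Coding quantized multiscale coefficients is a classical device \citep{BS67,BM00}.

\begin{proposition}\label{pr:bias}
Let $f\in\Nik$, $\theta\in(0,1]$ and $U\in\N$. There is $g\in\cG^{\rm ani}$ with $\|g\|_\infty\le\lceil L\rceil$, $\cE_\theta(f-g)\le2^{-U}$ and
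\[
\Lambda(g)\le C\theta^{-1/\bar s}\times
\begin{cases}
1&\text{if }\omega>1,\\
(1+U)^{C}&\text{if }\omega=1,\\
(1+U)\,2^{U(1/\omega-1)}&\text{if }\omega<1,
\end{cases}
\]
where $C$ depends only on $d$, $s$, $r$ and $L$.
\end{proposition}

\subsection{Selection rule}

We first select one candidate for each level of accuracy $\theta\in(0,1]$. For $g,g'\in\cG$, put
\[
\psi_{g,g'}=\frac{\operatorname{sign}(g'-g)}{1+g+g'}\,\one_{\{|g'-g|>4\theta\}},
\qquad
T_\theta(g,g')=\int\psi_{g,g'}\,dP_n-\int\psi_{g,g'}\,\frac{g+g'}2\,d\mu .
\]
The statistic $T_\theta(g,g')=-T_\theta(g',g)$ compares $g$ and $g'$ only where they differ by more than $4\theta$. Define
\[
\pen_\theta(g)=\frac{2\Lambda(g)}{n\theta},\qquad
\hat B_\theta(g)=\sup_{g'\in\cG}\{T_\theta(g,g')-\pen_\theta(g')\},
\]
and let $\hat g_\theta$ be the first minimizer of $\hat B_\theta+\pen_\theta$ in a fixed enumeration of $\cG$. A minimizer exists because $|T_\theta|\le3/2$, so that $\hat B_\theta$ is bounded.

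We then choose the level separately at each point. Let $\theta_k=2^{-k}$, $k_n=\lceil\log_2n\rceil$ and, for $t\in\Omega$,
\[
\hat k(t)=\max\big\{k\le k_n:\ |\hat g_{\theta_j}(t)-\hat g_{\theta_l}(t)|\le12\,\theta_j\ \text{ for all }0\le j\le l\le k\big\}.
\]
Finally we truncate at an empirical substitute for $\|f\|_\infty$:
\[
\hat M=1\vee\sup_{g\in\cG,\ a\in\N^*}\frac{P_n\{g>a\}}{\mu\{g>a\}+(\Lambda(g)+a)/n},
\qquad
\hat f(t)=\min\big\{\hat g_{\theta_{\hat k(t)}}(t),\,8\hat M\big\}.
\]
The estimator $\hat f$ depends only on $\mu$, the dictionary and the data. We denote it by $\hat f^{\rm ani}$ when $\cG=\cG^{\rm ani}$ and $\mu$ is the Lebesgue measure on $\Omega$.

\begin{remark}
Selection through penalized pairwise tests is due to \citet{Bir06}, and our criterion has the form used by \citet{BBS17} and \citet{Bar21}. The tests are thresholded and weighted versions of the Scheff\'e tests of \citet{DL01}. The rule $\hat k(t)$ is Lepski's pointwise rule \citep{LMS97}, applied to levels of accuracy rather than to bandwidths. \citet{KLP01} and \citet{GL14} split the risk of kernel estimators according to the size of the error, and the side lengths in the proof of Proposition~\ref{pr:bias} are modelled on their bandwidths. What is new here is to run a separate model selection for each size of error.
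\end{remark}

\section{Results}\label{sec:results}

We begin with the oracle inequality. It requires no structure on the space or on the dictionary.

\begin{theorem}\label{th:oracle}
Let $\mu(\Omega)\le1$, let $\cG$ be a dictionary and let $f$ be a density bounded by $M$. For every $k\ge0$,
\begin{equation}\label{eq:weak}
\E_f\,\mu\big\{|\hat f-f|>18\,\theta_k\big\}\le C_1\sum_{j=0}^k\cC_{\theta_j}(f),
\end{equation}
and, for all $p,q\in[1,\infty)$,
\begin{equation}\label{eq:oracle}
\Risk(\hat f,f)\le C_2\Big(\sum_{k\ge0}\theta_k^p\min\{1,\cC_{\theta_k}(f)\}\Big)^{1/p}.
\end{equation}
The constant $C_1$ depends only on $M$, and $C_2$ only on $M$, $p$ and $q$.
\end{theorem}

Suppose that $p>2$ and that the same $g$ is used at all levels in~\eqref{eq:oracle}. One obtains the bound $\|f-g\|_p+(\Lambda(g)/n)^{1/p}$. For a class with entropy $\theta^{-\gamma}$ this gives only $n^{-1/(p+\gamma)}$. Letting $g$ depend on the level gives the following sharp result. We write $\mathcal H(\cF,\theta)$ for the logarithm of the smallest number of sup-norm balls of radius $\theta$, centred in $\cF$, that cover $\cF$.

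\begin{theorem}\label{th:entropy}
Let $\gamma>0$ and
\[
\rho_n=\begin{cases}
n^{-1/(2+\gamma)}&\text{if }p<2+\gamma,\\
(\log n/n)^{1/p}&\text{if }p=2+\gamma,\\
n^{-1/p}&\text{if }p>2+\gamma.
\end{cases}
\]
\begin{enumerate}
\item[(i)] Let $\mu(\Omega)\le1$ and let $\cF$ be a class of densities bounded by $M$, with $\mathcal H(\cF,\theta)\le A\theta^{-\gamma}$ for $\theta\in(0,1]$. There is one estimator such that $\sup_{f\in\cF}\Risk(\hat f,f)\le C\rho_n$ for all $p$ and $q$, where $C$ depends only on $A,M,\gamma,p,q$.
\item[(ii)] There are $A=A(\gamma)$ and $c=c(\gamma,p)>0$ with the following property. For each $n$, some class of densities on $[0,1]$ satisfies the assumptions of (i) with $M=3/2$ and has minimax risk at least $c\rho_n$.
\end{enumerate}
\end{theorem}

We now return to the Lebesgue measure on a Borel set $\Omega\subseteq\Delta_d$.

\begin{theorem}\label{th:adaptive}
Let $s\in(0,\infty)^d$, $r\in[1,\infty]^d$, $L>0$ and $p,q\in[1,\infty)$, and let $\phi_n$ be given by~\eqref{eq:rate}.
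\begin{enumerate}
\item[(i)] In the three cases of~\eqref{eq:rate}, for every $\Omega$ and every $n\ge2$,
\[
\sup_{f\in\Nik}\Risk(\hat f^{\rm ani},f)\le C\phi_n ,
\]
where $C$ depends only on $d,s,r,L,p,q$. If $p=p^*$, or if $p>p^*$ and $\omega=1$, the same holds with $n^{-\min(\omega,1)/p}(\log n)^C$ in place of $\phi_n$.
\item[(ii)] In the first two cases of~\eqref{eq:rate}, $\liminf_n\phi_n^{-1}R_n^*(\Omega)>0$ for every $\Omega$ with $L|\Omega|>1$.
\item[(iii)] In the third case, $\liminf_n\phi_n^{-1}\sup_{\Omega}R_n^*(\Omega)>0$ as soon as $L>2$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the classes of \citet{BEK18} we have $r_i=p$ and $\omega=p\bar s$, and the condition $p<p^*$ reduces to $p<2+1/\bar s$. In this range their rate holds on every domain, adaptively and with no restriction on the anisotropic smoothness. This covers all $s\in(0,\infty)^d$ when $p\le2$. By Proposition~\ref{pr:worst}, the threshold $2+1/\bar s$ cannot be raised.

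The first two exponents in~\eqref{eq:rate} are those found on $\R^d$ by \citet{GL14}. In the first case their upper bound carries a logarithm, and in the second their lower bound does not. Theorem~\ref{th:adaptive} gives the exact order in both cases on every bounded domain.
\end{remark}

\begin{remark}
The results have three limits. In the critical cases of (i), the exact power of the logarithm is not determined. In the third case of~\eqref{eq:rate}, the rate is optimal among bounds that are uniform in $\Omega$, but particular domains such as the cube allow faster rates, which we do not claim for $\hat f^{\rm ani}$. Lastly, like most estimators based on tests, $\hat f$ searches through exponentially many candidates.
\end{remark}

\section{Proofs}\label{sec:proofs}

We write $C$ and $c$ for positive constants that may change from line to line, and $\asymp$ for equality up to such constants. They depend only on the quantities allowed in the statement being proved. Theorem~\ref{th:oracle} rests on two lemmas, which are proved at the end. In both, $f$ is a density bounded by $M$ and $x>0$.

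\begin{lemma}\label{le:level}
Let $\theta\in(0,1]$. With probability at least $1-e^{-x}$,
\[
\mu\{|\hat g_\theta-f|>6\theta\}\le8(5+2M)(1+x)\,\cC_\theta(f).
\]
\end{lemma}

\begin{lemma}\label{le:ceiling}
With probability at least $1-2e^{-x}$,
\[
\hat M\le2(1+M+x)\qquad\text{and}\qquad\mu\{f>8\hat M\}\le3(1+M+x)\,\cC_1(f).
\]
\end{lemma}

We use the following form of Whitney's inequality \citep[Chapter~6, Sections~4 and~5]{DL93}. For $h=2^{-j}$, let $\pi_h$ be the orthogonal projection on the functions on $[0,1]$ that are polynomials of degree less than $\ell$ on each dyadic interval of length $h$. For $1\le r<\infty$,
\begin{equation}\label{eq:whitney}
\|\pi_hv\|_r\le C\|v\|_r,\qquad
\|v-\pi_hv\|_r^r\le\frac Ch\int_0^{h/\ell}\|\delta_t^\ell v\|_r^r\,dt,
\end{equation}
where $C$ depends only on $\ell$ and $r$. For $r=\infty$ the average is replaced by a supremum.

We also need an elementary sum. Let $\gamma>0$, $\kappa\in(0,1]$, $a\ge0$ and $y_k=n\theta_k^{2+\gamma}$. Then $\sum_{y_k<1}\theta_k^p\asymp n^{-p/(2+\gamma)}$, and
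\begin{equation}\label{eq:sum}
\sum_{y_k\ge1}\theta_k^p\,\frac{\log^a(ey_k)}{y_k^\kappa}\asymp
\begin{cases}
n^{-p/(2+\gamma)}&\text{if }p<\kappa(2+\gamma),\\
n^{-\kappa}(\log n)^{a+1}&\text{if }p=\kappa(2+\gamma),\\
n^{-\kappa}(\log n)^a&\text{if }p>\kappa(2+\gamma).
\end{cases}
\end{equation}
Indeed $\theta_k^p=(y_k/n)^{p/(2+\gamma)}$, and the $y_k\geq1$ form a geometric sequence that starts at $n$ and ends at a number of order one. In all three cases the sum over $y_k<1$ is at most of the order of~\eqref{eq:sum}.

\subsection{Proof of Proposition~\ref{pr:every}}

Let $f_0=1/|\Omega|$. For $u:\Delta_d\to[0,a]$, put $\bar u=|\Omega|^{-1}\int_\Omega u$ and $f_u=f_0+u-\bar u$. Suppose that
\begin{equation}\label{eq:perturb}
\|\delta^\ell_{t,i}u\|_{r_i,\Delta}\le Ca\,t^{s_i},\qquad t>0,\quad i=1,\dots,d.
\end{equation}
Since $1\le f_0<L$, we have $f_u\in\Nik$ when $a$ is small enough. Bounding the Kullback--Leibler divergence by the $\chi^2$-divergence gives
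\begin{equation}\label{eq:KL}
\mathrm{KL}(f_u^{\otimes n},f_0^{\otimes n})\le n|\Omega|\int_\Omega(u-\bar u)^2\le n\int_\Omega u^2 .
\end{equation}

\paragraph{Step 1.} Let $\theta,m\in(0,1]$ depend on $n$. Choose dyadic lengths $h_i\le1$ with $h_i^{s_i}\asymp\theta m^{1/r_i}$, so that $V=\prod_ih_i\asymp\theta^{1/\bar s}m^{1/\omega}$. We assume that
\begin{equation}\label{eq:cond}
m/V\to\infty\qquad\text{and}\qquad n\theta^2V\le C\log(e/m).
\end{equation}
Divide $\Delta_d$ into rectangles with sides $h_i$. A proportion at least $|\Omega|/2$ of them satisfy $|Q\cap\Omega|\ge|\Omega|V/2$. Among these we can keep $N\asymp1/V$ rectangles whose concentric triples $3Q$ have disjoint interiors. Let $\chi_Q$ be a rescaled copy of a fixed smooth function with values in $[0,1]$, equal to one on $Q$ and supported in the interior of $3Q$.

Put $B=\lceil2/m\rceil$, and form $K=\lfloor N/B\rfloor\asymp m/V$ disjoint blocks of $B$ rectangles. A word $w\in\{1,\dots,B\}^K$ designates one rectangle in each block. Let $u_w$ be $a\theta$ times the sum of the corresponding $\chi_Q$. Its support has measure at most $Cm$. Using either $u_w$ or its $\ell$th derivative in direction $i$, we get
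\[
\|\delta_{t,i}^\ell u_w\|_{r_i,\Delta}\le Ca\theta m^{1/r_i}\min(1,t/h_i)^\ell\le Ca\,t^{s_i}.
\]
Thus~\eqref{eq:perturb} holds.

\paragraph{Step 2.} A Hamming ball of radius $K/8$ contains at most $e^{0.38K}B^{K/8}\le B^{3K/4}$ words. Hence there is a set $\mathcal W$ of at least $B^{K/4}$ words at mutual distances at least $K/8$.

For distinct $w,w'\in\mathcal W$, the function $u_w-u_{w'}$ equals $a\theta$ on at least $K/8$ rectangles and $-a\theta$ on at least $K/8$ others. After subtraction of any constant, its absolute value is still at least $a\theta$ on one of the two groups. Therefore
\[
\|f_{u_w}-f_{u_{w'}}\|_p\ge ca\theta m^{1/p}.
\]
By~\eqref{eq:KL} and~\eqref{eq:cond}, each divergence from $f_0^{\otimes n}$ is at most
\[
Ca^2n\theta^2KV\le Ca^2K\log(e/m)\le Ca^2\log|\mathcal W|.
\]
For a small constant $a$, Fano's inequality \citep[Chapter~2]{Tsy09} gives $R_n^*(\Omega)\ge c\,\theta m^{1/p}$ for $n$ large enough.

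\paragraph{Step 3.} Condition~\eqref{eq:cond} holds for $m=1$ and $\theta=n^{-\bar s/(2\bar s+1)}$. If $\omega<1$, it also holds for $\theta=1$ and $m=(\log n/n)^\omega$, because then $m/V\asymp m^{1-1/\omega}$ and $nV\asymp\log n$. These two choices give the proposition.

\subsection{Proof of Proposition~\ref{pr:worst}}

We keep the notation $f_u$. Suppose that $u$ takes values in $[0,a]$, satisfies~\eqref{eq:perturb}, and vanishes on $\Omega$ outside a set of measure $1/n$. For small $a$, inequality~\eqref{eq:KL} and the two-point bound \citep[Chapter~2]{Tsy09} give $R_n^*(\Omega)\ge c\|u-\bar u\|_p$. Moreover $\bar u\le a/(n|\Omega|)$.

For (i), take $\Omega=\{x\in\Delta_d:x_1\le1/n\text{ or }x_1\ge1/2\}$ and $u(x)=a\chi(x_1)$. Here $\chi$ is a fixed smooth function with values in $[0,1]$, equal to one on $[0,1/4]$ and to zero on $[1/2,1]$. Since $f_0\le2<L$, the constant $a$ can be chosen independently of $n$. We have $u-\bar u\ge a/2$ on a subset of $\Omega$ of measure $1/n$, and the claim follows.

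For (ii), let $v(h)=|\Omega\cap\{x_1\le h\}|\asymp h^2e^{-1/h}$. Choose $h$ with $v(h)=1/n$, so that $h\asymp1/\log n$, and take $u(x)=a(h-x_1)_+^\ell$. Its differences of order $\ell$ are bounded by $Cat^\ell$, which gives~\eqref{eq:perturb}. On $\Omega\cap\{x_1\le h-h^2\}$ we have $u\ge ah^{2\ell}$, and this set has measure $v(h-h^2)\asymp1/n$. Hence $\|u-\bar u\|_p\ge c\,h^{2\ell}n^{-1/p}$ for $n$ large enough.

\subsection{Proof of Proposition~\ref{pr:bias}}

Let $F$ be an extension of $f$ as in the definition of the class. Let $k\ge0$ be an integer, to be fixed in Step~2.

\paragraph{Step 1. A chain of partitions.} For a vector $h$ of dyadic lengths, let $\pi^i_{h_i}$ be the projection $\pi_{h_i}$ acting on the $i$th variable, and put $\Pi_h=\pi_{h_1}^1\cdots\pi_{h_d}^d$. These operators commute. By~\eqref{eq:whitney} and Fubini's theorem, they are bounded on each $\LL_{r_i}(\Delta_d)$ and
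\begin{equation}\label{eq:jackson}
\|F-\pi^i_{h_i}F\|_{r_i,\Delta}\le Ch_i^{s_i}.
\end{equation}
For $u,v\in\N$, define
\[
h_i(u,v)=2^{-\lceil u/s_i+v/(s_ir_i)\rceil}.
\]
We follow the path
\[
h(0,0),\ h(1,0),\ \dots,\ h(k,0),\ h(k,1),\ \dots,\ h(k,U),
\]
halving one side at a time. This defines a word $(i_1,\dots,i_J)$. We say that step $j$ belongs to stage $(u,v)$ if it is one of the halvings that lead from the previous vector of the path to $h(u,v)$. Each stage contains a bounded number of steps. In the stages with $v\ge1$, only directions with $r_i<\infty$ are halved.

Let $D_0=\Pi_{h(0,0)}F$, which we assign to stage $(0,0)$. For $j\ge1$, let $D_j$ be the difference between the projections of $F$ after and before step $j$. Then $D_j$ is piecewise polynomial on $\cQ_j$, and $\sum_jD_j=\Pi_{h(k,U)}F$. Step $j$ changes only the factor of $\Pi_h$ in direction $i=i_j$. If it belongs to stage $(u,v)$, \eqref{eq:jackson} therefore gives
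\begin{equation}\label{eq:incr}
N_j\asymp2^{u/\bar s+v/\omega},\qquad\|D_j\|_{r_i,\Delta}\le C2^{-u-v/r_i}.
\end{equation}
We also have $\|D_0\|_{1,\Delta}\le C$.

\paragraph{Step 2. Quantization.} For a step $j$ in stage $(u,v)$, put
\[
b_j=\begin{cases}2^{2k-u}&\text{if }v=0,\\ 2^k\nu_v^2&\text{if }v\ge1,\end{cases}
\qquad\text{where}\quad
\nu_v=\begin{cases}v&\text{if }\omega>1,\\ U+1-v&\text{if }\omega\le1.\end{cases}
\]
Then $\sum_j1/b_j\le C2^{-k}$. Let $c_j\in\R^{N_j}$ be the coefficients of $D_j$ in the basis $(\varphi_{Q,\beta})$, and let $z_j$ be obtained by rounding $b_jc_j$ towards zero. The function $g_0$ in~\eqref{eq:candidate} then satisfies
\[
\|g_0-\Pi_{h(k,U)}F\|_{\infty,\Delta}\le C2^{-k}.
\]
Next, with $h=h(k,U)$, write
\[
F-\Pi_hF=\sum_{i=1}^dF_i,\qquad F_i=\pi^1_{h_1}\cdots\pi^{i-1}_{h_{i-1}}(F-\pi^i_{h_i}F).
\]
By~\eqref{eq:jackson}, $\|F_i\|_{r_i,\Delta}\le\eta\,2^{-U/r_i}$ with $\eta=C2^{-k}$. For $1\le r<\infty$ we have $(|y|-\eta)_+\le\eta^{1-r}|y|^r$. It follows that $\int_{\Delta_d}(|F_i|-\eta)_+\le\eta2^{-U}$, and this integral vanishes if $r_i=\infty$. Adding these bounds, we find a constant $C_0\ge1$, independent of $k$ and $U$, such that
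\[
\int_{\Delta_d}\big(|F-g_0|-C_02^{-k}\big)_+\le C_02^{-k}2^{-U}.
\]
Choose $k$ so that $\theta/2<C_02^{-k}\le\theta$, and take $H=\lceil L\rceil$. Since $0\le f\le H$, we have $|f-g|\le|F-g_0|$ on $\Omega$. Hence $\cE_\theta(f-g)\le2^{-U}$.

\paragraph{Step 3. The weight.} We have $\log\binom{N+K}N\le N\Phi(K/N)$, where
\[
\Phi(x)=x\log(1+1/x)+\log(1+x).
\]
The function $\Phi$ is increasing and satisfies $\Phi(x)\le1+\log(1+x)$ and $\Phi(x)\le x\log(e+e/x)$. Since $1+K\le\binom{N+K}N$,
\begin{equation}\label{eq:weight}
\Lambda(g)\le C\sum_{j=0}^J\Big\{\log(1+b_j)+N_j\Phi\big(|z_j|_1/N_j\big)\Big\}.
\end{equation}
An entry of $z_j$ vanishes unless the corresponding entry of $b_jc_j$ is at least one in absolute value. By equivalence of norms on polynomials, for every finite $r\ge1$,
\begin{equation}\label{eq:count}
\frac{|z_j|_1}{N_j}\le\frac1{N_j}\sum_{Q,\beta}|b_jc_{j,Q,\beta}|^r\le C\big(b_j\|D_j\|_{r,\Delta}\big)^r .
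\end{equation}

In stage $(u,0)$, apply~\eqref{eq:count} with $r=1$. By~\eqref{eq:incr}, $|z_j|_1/N_j\le C4^{k-u}$. The contribution of these stages to~\eqref{eq:weight} is at most
\[
C(1+k)^2+C\sum_{u=0}^k2^{u/\bar s}(1+k-u)\le C2^{k/\bar s}.
\]

In stage $(k,v)$ with $v\ge1$, apply~\eqref{eq:count} with $r=r_{i_j}$. If $R$ is the largest finite $r_i$, we get $|z_j|_1/N_j\le C\nu_v^{2R}2^{-v}$. Thus
\begin{equation}\label{eq:stage}
|z_j|_1+N_j\Phi\big(|z_j|_1/N_j\big)\le C2^{k/\bar s}\,2^{v(1/\omega-1)}\,v\,\nu_v^{2R}.
\end{equation}
We sum over $1\le v\le U$.
\begin{itemize}
\item If $\omega<1$, the sum of the right-hand sides is at most $C2^{k/\bar s}2^{U(1/\omega-1)}U$. If $\omega=1$, it is at most $C2^{k/\bar s}U^{2R+2}$. In both cases the terms $\log(1+b_j)$ add at most $CU(1+k+U)$, which is of no larger order.
\item If $\omega>1$, the sum is at most $C2^{k/\bar s}$. Moreover~\eqref{eq:stage} shows that $z_j=0$ when $v\ge C(1+k)$. We delete these final steps from the description of $g$. The remaining terms $\log(1+b_j)$ add at most $C(1+k)^2\le C2^{k/\bar s}$.
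\end{itemize}
Since $2^k\asymp1/\theta$, the proposition follows.

\subsection{Proof of Theorem~\ref{th:oracle}}

Put $A_k=\{|\hat g_{\theta_k}-f|>6\theta_k\}$ and $A=A_0\cup\{f>8\hat M\}$. Let $k\le k_n$ and $t\notin A\cup A_1\cup\dots\cup A_k$. For $j\le l\le k$ we have
\[
|\hat g_{\theta_j}(t)-\hat g_{\theta_l}(t)|\le6\theta_j+6\theta_l\le12\theta_j .
\]
Hence $\hat k(t)\ge k$, and the definition of $\hat k(t)$ gives
\[
|\hat g_{\theta_{\hat k(t)}}(t)-f(t)|\le12\theta_k+6\theta_k .
\]
Since $f(t)\le8\hat M$, the truncation does not increase the error. We have proved that
\begin{equation}\label{eq:incl}
\{|\hat f-f|>18\theta_k\}\subseteq A\cup A_1\cup\dots\cup A_k,\qquad k\le k_n .
\end{equation}
Integrating the tail bounds of Lemmas~\ref{le:level} and~\ref{le:ceiling} gives~\eqref{eq:weak} for $k\le k_n$. For larger $k$ the inequality is trivial, because $\cC_{\theta_{k_n}}(f)\ge1/(n\theta_{k_n}^2)\ge1$.

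On $A$ the error is at most $8\hat M+M$. At any other point, we apply~\eqref{eq:incl} up to the level preceding the first $A_k$ that contains the point, or up to $k_n$ if there is none. This gives
\[
\|\hat f-f\|_p^p\le(8\hat M+M)^p\mu(A)+\sum_{k=1}^{k_n}(36\theta_k)^p\mu(A_k)+(18\theta_{k_n})^p .
\]
Put $c_k=\min\{1,\cC_{\theta_k}(f)\}$, so that $c_{k_n}=1$. By the two lemmas and $\mu(\Omega)\le1$, each moment of $\hat M$, of $\mu(A)/c_0$ and of $\mu(A_k)/c_k$ is bounded by a constant that depends only on $M$ and on its order. We take the norm of the last display in $\LL_{\max(1,q/p)}$ of the probability space. Minkowski's inequality, with the Cauchy--Schwarz inequality for the first term, bounds it by $C\sum_k\theta_k^pc_k$. This proves~\eqref{eq:oracle}.

\subsection{Proof of Theorem~\ref{th:entropy}}

\paragraph{Upper bound.} For each $k\ge0$, take a minimal $\theta_k$-net of $\cF$ and give its elements the weight $A\theta_k^{-\gamma}+k+2$. Add the zero function with weight $2$. A function that appears several times keeps its smallest weight. This is a dictionary. Each $f\in\cF$ has $\cE_{\theta_k}(f-g)=0$ for some $g$ in the $k$th net. Hence $\cC_{\theta_k}(f)\le C/y_k$, where $y_k=n\theta_k^{2+\gamma}$. We conclude by Theorem~\ref{th:oracle} and~\eqref{eq:sum} with $\kappa=1$ and $a=0$.

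\paragraph{Lower bound.} For each $k$ with $y_k\ge1$, take $\lceil\theta_k^{-\gamma}\rceil$ intervals of length $1/(4n\theta_k^2)$. Their total length is at most $\frac12\sum_{y_k\geq1}1/y_k\le1$, so they can be placed disjointly in $[0,1]$. For such an interval $I$, let $k(I)$ be its level, and let $\eta_I$ equal $1$ on its first half, $-1$ on its second half and $0$ elsewhere. Let $\cF$ be the set of the densities
\[
f_\varepsilon=1+\frac12\sum_I\varepsilon_I\,\theta_{k(I)}\,\eta_I,\qquad\varepsilon_I\in\{-1,1\}.
\]
Fixing the signs of the intervals with $\theta_{k(I)}>\theta$ determines $f_\varepsilon$ up to $\theta$ in sup-norm. Hence $\mathcal H(\cF,\theta)\le A(\gamma)\theta^{-\gamma}$.

Changing one sign gives a $\chi^2$-divergence of at most $2\theta_{k(I)}^2|I|=1/(2n)$. By Pinsker's inequality, the total variation distance between the two laws of the sample is at most $1/2$. For any estimator and any $t\in I$, the average over $\varepsilon$ of $\E_{f_\varepsilon}|\tilde f(t)-f_\varepsilon(t)|$ is therefore at least $\theta_{k(I)}/4$. By convexity of the norm,
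\[
\max_\varepsilon\Risk(\tilde f,f_\varepsilon)\ge\frac14\Big(\sum_I\theta_{k(I)}^p|I|\Big)^{1/p}\ge c\Big(\sum_{y_k\ge1}\frac{\theta_k^p}{y_k}\Big)^{1/p}.
\]
By~\eqref{eq:sum}, this is of order $\rho_n$.

\subsection{Proof of Theorem~\ref{th:adaptive}}

Parts (ii) and (iii) follow from Propositions~\ref{pr:every} and~\ref{pr:worst}. For (i), we apply Theorem~\ref{th:oracle} with $M=\lceil L\rceil$. Let $\theta\le1$ be such that $y=n\theta^{2+1/\bar s}\ge1$. We bound $\cC_\theta(f)$ by choosing $U$ in Proposition~\ref{pr:bias}.
\begin{itemize}
\item If $\omega>1$, take $2^U\asymp y$. This gives $\cC_\theta(f)\le C/y$.
\item If $\omega=1$, the same choice gives $\cC_\theta(f)\le C\log^C(ey)/y$.
\item If $\omega<1$, take $2^{-U}\asymp(\log(ey)/y)^\omega$. Then $(1+U)2^{U/\omega}\le Cy$, so that
\[
\cC_\theta(f)\le2^{-U}\Big(1+\frac{C(1+U)2^{U/\omega}}y\Big)\le C\Big(\frac{\log(ey)}y\Big)^\omega .
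\]
\end{itemize}
We insert these bounds into~\eqref{eq:oracle} and use~\eqref{eq:sum} with $\gamma=1/\bar s$ and $\kappa=\min(\omega,1)$, for which $\kappa(2+\gamma)=p^*$. The exponent $a$ equals $0$, $C$ and $\omega$ in the three cases respectively. This gives all the bounds in (i). None of the constants depends on $\Omega$.

\subsection{Proof of Lemma~\ref{le:level}}

Let $|\psi|\le1$, $0<\lambda\le1$ and $y>0$. Since $e^z\le1+z+z^2$ for $|z|\le1$, Chernoff's bound shows that, with probability at least $1-e^{-y}$,
\begin{equation}\label{eq:chernoff}
\int\psi\,dP_n\le\int\psi f\,d\mu+\lambda\int\psi^2f\,d\mu+\frac y{n\lambda}.
\end{equation}

Let $g$ attain the minimum in~\eqref{eq:complexity} and put $E=\cE_\theta(f-g)$. For $g'\in\cG$, write $\psi=\psi_{g,g'}$ and
\[
G(g')=\int|\psi|\,|g'-g|\,d\mu .
\]
Since $\psi$ vanishes unless $|g'-g|>4\theta$, we have $\int|\psi|\,d\mu\le G(g')/(4\theta)$. Using $|f-g|\le\theta+(|f-g|-\theta)_+$ and $|\psi|\le1$, we get
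\[
\E_fT_\theta(g,g')=\int\psi(f-g)\,d\mu-\frac{G(g')}2
\le\theta\int|\psi|\,d\mu+\theta E-\frac{G(g')}2
\le\theta E-\frac{G(g')}4 .
\]
In the same way, since $|\psi|(g+\theta)\le1$,
\[
\int\psi^2f\,d\mu\le\int\psi^2(g+\theta)\,d\mu+\theta E\le\frac{G(g')}{4\theta}+\theta E .
\]
We apply~\eqref{eq:chernoff} with $\lambda=\theta/2$ and $y=\Lambda(g')+x$, and take a union bound over $g'$. With probability at least $1-e^{-x}$, for all $g'\in\cG$,
\begin{equation}\label{eq:test}
T_\theta(g,g')\le\zeta-\frac{G(g')}8+\pen_\theta(g'),
\qquad\text{where}\quad\zeta=\frac32\theta E+\frac{2x}{n\theta}.
\end{equation}

We work on this event and write $\hat g=\hat g_\theta$. By~\eqref{eq:test}, $\hat B_\theta(g)\le\zeta$. By antisymmetry, and by~\eqref{eq:test} with $g'=\hat g$,
\[
\hat B_\theta(\hat g)+\pen_\theta(\hat g)
\ge-T_\theta(g,\hat g)-\pen_\theta(g)+\pen_\theta(\hat g)
\ge\frac{G(\hat g)}8-\zeta-\pen_\theta(g).
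\]
The left-hand side is at most $\hat B_\theta(g)+\pen_\theta(g)\le\zeta+\pen_\theta(g)$. Therefore
\[
G(\hat g)\le16\big(\zeta+\pen_\theta(g)\big)=24\,\theta E+\frac{32(\Lambda(g)+x)}{n\theta}.
\]
At a point where $|\hat g-g|>4\theta$, the integrand of $G(\hat g)$ satisfies
\[
\frac{|\hat g-g|}{1+g+\hat g}\ge\frac{|\hat g-g|}{1+2M+|\hat g-g|}\ge\frac{4\theta}{5+2M}.
\]
It follows that
\[
\mu\{|\hat g-g|>4\theta\}\le(5+2M)\Big(6E+\frac{8(\Lambda(g)+x)}{n\theta^2}\Big).
\]
By~\eqref{eq:markov}, $\mu\{|f-g|>2\theta\}\le E$. Adding the two bounds and using $\Lambda(g)\ge1$ proves the lemma.

\subsection{Proof of Lemma~\ref{le:ceiling}}

Let $P$ be the law of $X_1$. For $g\in\cG$ and $a\in\N^*$, apply~\eqref{eq:chernoff} to $\pm\one_{\{g>a\}}$, with $\lambda=1/2$ and $y=\Lambda(g)+a+x$. With probability at least $1-2e^{-x}$, all the sets $B=\{g>a\}$ satisfy
\begin{equation}\label{eq:sets}
|P_n(B)-P(B)|\le\frac{P(B)}2+\frac{2(\Lambda(g)+a+x)}n .
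\end{equation}
We work on this event. Since $P(B)\le M\mu(B)$, the bound on $\hat M$ follows.

Now let $g$ attain the minimum in~\eqref{eq:complexity} for $\theta=1$. Put $E=\cE_1(f-g)$, $a=\lceil4\hat M\rceil+1$ and $B=\{g>a\}$. Since $f\ge g-1-(|f-g|-1)_+$, we have $P(B)\ge4\hat M\mu(B)-E$. Combining this with~\eqref{eq:sets} and the definition of $\hat M$, we obtain
\[
2\hat M\mu(B)-\frac E2-\frac{2(\Lambda(g)+a+x)}n\le P_n(B)\le\hat M\Big(\mu(B)+\frac{\Lambda(g)+a}n\Big).
\]
Since $\hat M\ge1$, and since $\mu(B)=0$ unless $a<M$, this gives
\[
\mu(B)\le\frac E2+\frac{3(\Lambda(g)+M+x)}n .
\]
Finally $a+2\le8\hat M$, so that $\{f>8\hat M\}\subseteq B\cup\{|f-g|>2\}$. By~\eqref{eq:markov}, the last set has measure at most $E$. The lemma follows.

\end{document}
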